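\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\one{\mathbf{1}}
\def\dist{\operatorname{dist}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\baselineskip=16pt

\centerline{\LARGE Representation and extreme rays of matrix}
\bigskip
\centerline{\LARGE monotone and convex functions of fixed order}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For each $n\ge2$ we parametrize the matrix monotone and the matrix convex functions of
order $n$ on an interval by finitely many constants and one non-decreasing function.
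We determine the extreme rays of these cones. They are dense, and every member of the
cone, apart from certain rational functions of low degree, is a sum of two extreme ones.
We also reduce interpolation on a finite set to an explicit finite-dimensional family of
rational splines. The same results hold for functions whose Loewner matrices of a fixed
size $\ge3$ are conditionally positive definite.
\end{abstract}

\section*{Introduction}

A continuous real function $f$ on an interval is $n$-monotone (resp., $n$-convex) if the
map $A\mapsto f(A)$ is order preserving (resp., convex) on the Hermitian $n\times n$
matrices with spectra in that interval. The functions having one of these properties for
every $n$ are completely described by the work of L\"owner \cite{Lo}, Kraus \cite{Kr},
and Bendat and Sherman \cite{BeS}. On $(-1,1)$ they are
$$
f(t)=\pi(t)+\int_{[-1,1]}{t^k\over1-\lambda t}\,d\mu(\lambda),
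$$
where $k=1$ in the monotone case, $k=2$ in the convex case, $\pi$ is a polynomial of
degree less than $k$, and $\mu$ is a finite positive measure. The kernels
$t^k/(1-\lambda t)$ span the extreme rays (see \cite{HP,Si}, and \cite{FH} for facial
structure).

For a single $n$ there are many tests for membership. Besides the Loewner and Kraus
matrices, there are the local criteria of Dobsch \cite{Dob}, Donoghue \cite{Do}, Hansen and
Tomiyama \cite{HT}, and Hein\"avaara \cite{He1,He2}, and the recursive criterion of Nayak
\cite{Na}. Hiai and Sano \cite{HS}, refining \cite{BS}, compared the classes with those
defined by conditional definiteness of Loewner matrices; to work at a fixed order they had
to do without the integral formula. A way of producing all members of the class has been
available for $n=2$, where $f'=c^{-2}$ (resp., $f''=c^{-3}$) with $c$ positive and concave
\cite{Do,HT}. To our knowledge no such description has been given for $n\ge3$, and the
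extreme rays have not been found for any $n\ge2$.

In this paper we settle both problems for all $n\ge2$. On $(-1,1)$, and leaving aside the
rational functions for which $\mu$ is carried by fewer than $n$ points, our results read
as follows.
\begin{itemize}
\item[(A)] An $n$-monotone or $n$-convex function is the envelope of rational functions
given by the above formula with $n-1$ atoms, and these atoms move monotonically with the
point of contact. The motion of one outermost atom can be prescribed freely. Together with
finitely many constants it determines the function.
\item[(B)] The function spans an extreme ray if and only if there is no interval on which
the speed of that atom is bounded below by a positive number.
\item[(C)] Every such function is a sum of two extreme functions, and the extreme functions
are dense.
\item[(D)] On any finite set, every such function agrees with a piecewise rational function
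of the same class, with an explicit bound on the number of pieces.
\end{itemize}
Thus at each finite order the geometry of the cone is very different from that of its
limit. Statement (D) makes the interpolation problem at order $n$ a finite system of
polynomial equations and inequalities. Here it is relevant that the natural divided
difference conditions on a finite set do not guarantee an extension \cite{He2}.

Comparison with rational functions goes back to \cite{Lo} (see also \cite{Do}). For smooth
functions, Kozlovski and Sands \cite{KoS} related matrix monotonicity to Pad\'e approximants
and higher Schwarzian derivatives, and the measure $\sigma_f$ below is an unnormalized,
non-smooth form of their derivative. Our approach is to regard this measure as the input
of an ordinary differential equation.

Section 1 sets up that equation. We prove (A) in Section 2 (Theorems \ref{T-2.1} and
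\ref{T-2.2}), and (B) and the first half of (C) in Section 3 (Theorems \ref{T-3.1} and
\ref{T-3.2}). Section 4 gives explicit extreme functions. Section 5 contains (D) and the
density assertion.

\section{Definitions and lemmas}

Let $I=(a,b)$ with $-\infty\le a<0<b\le\infty$ and $I\ne\bR$. Put $\Lambda:=[1/a,1/b]$,
where $1/(\pm\infty)=0$; thus $\lambda\in\Lambda$ exactly when $1-\lambda t>0$ on $I$.
We fix integers $n\ge2$ and $k\ge1$ and write
$$
m:=n-1,\qquad N:=2m+k.
$$
Let $\cP=\cP(I)$ be the cone of continuous real functions $f$ on $I$ such that, in the
sense of distributions,
\begin{equation}\label{F-1.1}
(q^2f)^{(N)}\ge0\quad\mbox{for all real polynomials $q$ of degree at most $m$}.
\end{equation}

Measures on $I$ are understood to be locally finite. If $f^{(N)}$ is a signed measure,
then $f$ is $C^{N-2}$ and $f^{(N-1)}$ is locally of bounded variation; we take the latter
right-continuous. Set $f_j:=f^{(j)}/j!$ for $j<N$, let $f^{(N)}/N!=f_N\,dt+\nu$ be the
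Lebesgue decomposition, and define
$$
M_f(t):=\bigl[f_{k+i+j}(t)\bigr]_{i,j=0}^m.
$$
Leibniz's rule gives, with $q_j=q^{(j)}/j!$,
\begin{equation}\label{F-1.2}
{(q^2f)^{(N)}\over N!}=\sum_{i,j=0}^mf_{k+i+j}\,q_{m-i}\,q_{m-j}\,dt+q^2\nu.
\end{equation}

The Loewner matrices of a $C^1$ function $f$ are the matrices $[f^{[1]}(t_i,t_j)]$ of its
first divided differences. A Hermitian matrix is {\it conditionally positive definite}
(c.p.d.) if its form is nonnegative on the vectors whose entries add up to zero. The first
lemma, a restatement of known criteria, explains the choice of $\cP$.

\begin{lemma}\label{L-1.1}
\begin{itemize}
\item[\rm(1)] $f\in\cP$ if and only if $f^{(N)}$ is a positive measure and $M_f\ge0$ a.e.
\item[\rm(2)] For $k=1$ {\rm(}resp., $k=2${\rm)}, $\cP$ consists of the $n$-monotone
{\rm(}resp., $n$-convex{\rm)} functions on $I$.
\item[\rm(3)] For $k=3$, $\cP$ consists of the $C^1$ functions on $I$ all of whose Loewner
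matrices of size $n+1$ are c.p.d.
\end{itemize}
\end{lemma}

\begin{proof}
(1) follows from \eqref{F-1.2}, applied to the polynomials with rational coefficients.
All classes in (2) and (3) are stable under mollification (on slightly smaller intervals)
and under passing back to the limit, so we may take $f$ smooth. Then (2) is the theorem that
$f$ is $n$-monotone (resp., $n$-convex) if and only if $M_f(t)\ge0$ on $I$ with $k=1$
(resp., $k=2$); see \cite{Dob,Do} and \cite{HT,He1}.

For (3) let $g_c(t):=(f(t)-f(c)-f'(c)(t-c))/(t-c)^2$. The Loewner matrix at
$t_1,\dots,t_n,c$ is c.p.d.\ if and only if the $n\times n$ matrix with entries
$$
f^{[1]}(t_i,t_j)-f^{[1]}(t_i,c)-f^{[1]}(t_j,c)+f'(c)=(t_i-c)\,g_c^{[1]}(t_i,t_j)\,(t_j-c)
$$
is positive semidefinite (cf.\ \cite[Chapter XV]{Do} and \cite{HS}). By (2) and L\"owner's
criterion, this holds for all nodes if and only if $(q^2g_c)^{(2n-1)}\ge0$ for all $c$ and all
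$q$ of degree at most $m$. Now $q^2f-(t-c)^2q^2g_c$ is a polynomial of degree less than $2n$.
So the divided difference of $q^2g_c$ at any $2n$ nodes equals that of $q^2f$ at these nodes
together with $c,c$. The condition is therefore equivalent to $(q^2f)^{(2n+1)}\ge0$.
\end{proof}

For $r\ge0$ let $\cR_r$ be the set of functions
$$
R(t)=\pi(t)+\sum_{j=1}^r{w_jt^k\over1-\lambda_jt},\qquad
\deg\pi<k,\quad w_j>0,\quad\lambda_1<\dots<\lambda_r\mbox{ in }\Lambda,
$$
and write $\lambda_j(R):=\lambda_j$. For such $R$ and $i\ge0$,
\begin{equation}\label{F-1.3}
{R^{(k+i)}(t)\over(k+i)!}
=\sum_{j=1}^r{w_j\over(1-\lambda_jt)^{k+1}}\biggl({\lambda_j\over1-\lambda_jt}\biggr)^i.
\end{equation}
Hence $M_R(t)$ is positive semidefinite of rank $\min\{r,n\}$, and $\cR_r\subset\cP$. Put
$\cR:=\cR_0\cup\dots\cup\cR_m$. Both $\cP$ and $\cR$ are closed in the Fr\'echet space
$C^{N-2}(I)$; for $\cR$, note that $\Lambda$ is compact and $\sum_jw_j=R^{(k)}(0)/k!$.

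Let $Y$ be the open set of $y=(y_0,\dots,y_{N-1})\in\bR^N$ for which
$$
H(y):=[y_{k+i+j}]_{i,j=0}^{m-1}
$$
is positive definite. As $y_{N-1}$ does not occur in $H(y)$, the set $Y$ is invariant under
translations in the direction $e:=(0,\dots,0,1)$. By Gauss quadrature \cite[Chapter 1]{Ak},
each $y\in Y$ determines unique $\alpha_1<\dots<\alpha_m$ and $\omega_1,\dots,\omega_m>0$ with
\begin{equation}\label{F-1.4}
y_{k+i}=\sum_{j=1}^m\omega_j\alpha_j^i,\qquad0\le i\le2m-1.
\end{equation}
They are smooth functions of $y$, since the Jacobian of \eqref{F-1.4} is a nonzero multiple
of a confluent Vandermonde determinant. Define
$$
p(x)=\sum_{i=0}^mc_ix^i:=\prod_{j=1}^m(x-\alpha_j),\qquad
\Phi(y):=\sum_{j=1}^m\omega_j\alpha_j^{2m},
$$
and introduce on $Y$ the vector field
$$
Z(y):=\bigl(y_1,\,2y_2,\,\dots,\,(N-1)y_{N-1},\,N\Phi(y)\bigr).
$$

\begin{lemma}\label{L-1.2}
The following hold on $Y$.
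\begin{itemize}
\item[\rm(1)] $\partial\alpha_j/\partial y_{N-1}=1/(\omega_jp'(\alpha_j)^2)$, and
$-\partial\Phi/\partial y_{k+i}$ is the coefficient of $x^i$ in $p^2$ for $0\le i<2m$.
\item[\rm(2)] If $y_N\in\bR$ and $d\in\bR^{m+1}$ is written as $d=d_mc+(d',0)$, then
$$
\sum_{i,j=0}^my_{k+i+j}d_id_j=\<d',H(y)d'\>+d_m^2\bigl(y_N-\Phi(y)\bigr).
$$
\item[\rm(3)] $Z\alpha_j=\alpha_j^2$ and $Z\log\det H=(N-1)\sum_j\alpha_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), differentiate $\sum_l\omega_lP(\alpha_l)$ with the polynomial $P$ held fixed, and
then choose $P=p^2/(x-\alpha_j)$ and $P=p^2$, respectively. For (2), observe that the left-hand
side equals $\sum_l\omega_l(\sum_id_i\alpha_l^i)^2+d_m^2(y_N-\Phi(y))$.

For (3), fix $t$ and consider
\begin{equation}\label{F-1.5}
R(z)=\sum_{j<k}y_j(z-t)^j+\sum_{j=1}^m{\omega_j(z-t)^k\over1-\alpha_j(z-t)}.
\end{equation}
By the calculation \eqref{F-1.3}, the first $N$ Taylor coefficients of $R$ at $t+s$ trace
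out the integral curve of $Z$ through $y$, with nodes $\alpha_j/(1-\alpha_js)$ and weights
$\omega_j/(1-\alpha_js)^{k+1}$. Thus $Z\alpha_j=\alpha_j^2$ and
$Z\omega_j=(k+1)\alpha_j\omega_j$. It remains to use
$\det H=\prod_j\omega_j\prod_{i<j}(\alpha_i-\alpha_j)^2$.
\end{proof}

We call a function $f$ {\it regular} if $f^{(N)}$ is a signed measure and
$y_f(t):=(f_0(t),\dots,f_{N-1}(t))$ lies in $Y$ for all $t$. In the monotone case, a
dichotomy of the next type is classical \cite{Lo,Do}.

\begin{lemma}\label{L-1.3}
Let $f\in\cP$. Either $f$ is regular, or $f\in\cR_r$ for some $r<m$. In the second case
$y_f(t)\notin Y$ for every $t$.
\end{lemma}

\begin{proof}
Let $H_r(t)$ be the leading $r\times r$ block of $M_f(t)$. For $r\le m$ it is continuous in
$t$, hence positive semidefinite everywhere. Suppose that $f$ is not regular. Let $r<m$ be
least such that $H_{r+1}(t_0)$ is singular for some $t_0$, and put $d:=2r+k$. On polynomials
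of degree at most $r$, the form $(P,q)\mapsto(Pqf)^{(d)}(t)$ is represented by
$d!\,H_{r+1}(t)$. Hence there is a $q\ne0$ of degree at most $r$ such that the continuous
function $\ffi:=(q^2f)^{(d)}\ge0$ vanishes at $t_0$. Since $f\in\cP$, for all $s\in\bR$ we have
$$
0\le\bigl((t-s)^2q^2f\bigr)^{(d+2)}=(t-s)^2\ffi''+2(d+2)(t-s)\ffi'+(d+2)(d+1)\ffi.
$$
These inequalities survive mollifying $\ffi$ and adding a positive constant to it. For a
smooth positive $\ffi$ they give $(d+2)\ffi'^2\le(d+1)\ffi\ffi''$, which is the concavity of
$\ffi^{-1/(d+1)}$. So $(\ffi+\eps)^{-1/(d+1)}$ is positive and concave for every $\eps>0$. As
$\eps\searrow0$ it tends to $\infty$ at $t_0$, and therefore at each point of $I$. Thus
$\ffi=0$.

By the Cauchy--Schwarz inequality, $(Pqf)^{(d)}=0$ whenever $\deg P\le r$. So $qf$ is a
polynomial of degree less than $r+k$. If $r=0$ we are done. Otherwise $H_r(0)>0$, and Gauss
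quadrature with $r$ nodes gives $R=\pi+\sum_{j=1}^rw_jt^k/(1-\lambda_jt)$ with
$\deg\pi<k$, $w_j>0$, distinct real $\lambda_j$, and $f-R=O(t^{2r+k})$. The numerator of $f-R$
has degree less than $2r+k$, so $f=R$. As $f$ has no pole in $I$, each $\lambda_j$ is in
$\Lambda$. The last assertion follows from \eqref{F-1.3}.
\end{proof}

For a regular $f$ we abbreviate $\alpha_j(y_f(t))$ to $\alpha_j(t)$, and likewise for
$\omega_j$, $c$, and $H$. Define the signed measure
$$
\sigma_f:={f^{(N)}\over N!}-\Phi(y_f(t))\,dt.
$$
Equivalently,
\begin{equation}\label{F-1.6}
dy_f=Z(y_f)\,dt+Ne\,d\sigma_f.
\end{equation}

\begin{lemma}\label{L-1.4}
Let $f$ be regular. Then $f\in\cP$ if and only if $\sigma_f\ge0$. Moreover,
\begin{equation}\label{F-1.7}
d\alpha_j=\alpha_j^2\,dt+\kappa_j\,d\sigma_f,\qquad1\le j\le m,
\end{equation}
where $\kappa_j$ is locally bounded above and below by positive constants, and
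$\kappa_j=N/(\omega_jp'(\alpha_j)^2)$ outside the atoms of $\sigma_f$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas \ref{L-1.1}\,(1) and \ref{L-1.2}\,(2), as
$\Phi\ge0$. The chain rule for functions of bounded variation \cite[Theorem 3.96]{AFP},
together with \eqref{F-1.6} and Lemma \ref{L-1.2}, gives \eqref{F-1.7}. Here $\kappa_j(t)$ is
the mean of $N\partial\alpha_j/\partial y_{N-1}$ over the segment from $y_f(t-)$ to $y_f(t)$.
This segment is parallel to $e$ and so lies in $Y$.
\end{proof}

We shall often glue functions. If two regular members of $\cP$ have the same derivatives up
to order $N-2$ at $t$, we may follow the first to the left of $t$ and the second to the
right. By Lemma \ref{L-1.4} the result is in $\cP$ provided its $(N-1)$th derivative does
not jump downward at $t$.

\section{Representation}

For a regular $f$ and $t\in I$, let $R_tf$ be the rational function \eqref{F-1.5} with
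$y=y_f(t)$. It is the Pad\'e approximant sharing the first $N$ Taylor coefficients of $f$ at
$t$. We begin by showing that these approximants form a monotone family.

\begin{thm}\label{T-2.1}
For a regular function $f$ on $I$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $f\in\cP$;
\item[\rm(b)] $R_tf\in\cR_m$ for all $t\in I$, and each of the functions
$\lambda_j(t):=\lambda_j(R_tf)$ is non-decreasing;
\item[\rm(c)] $R_tf\in\cR_m$ for all $t\in I$, and at least one $\lambda_j(t)$ is
non-decreasing.
\end{itemize}
When they hold, each measure $d\lambda_j$ lies locally between two positive multiples of
$\sigma_f$.
\end{thm}

\begin{proof}
First we show that (a) implies $R_tf\in\cR_m$. Write $R_tf=P/q$ with
$q(z)=\prod_j(1-\alpha_j(t)(z-t))$ and $\deg P<m+k$. Since $\deg(qP)<N$, the function
$G:=q^2f-qP$ satisfies $G^{(N)}\ge0$. Its derivatives of order less than $N$ vanish at $t$,
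so Taylor's formula gives
$$
|G(z)|=\int{|z-s|^{N-1}\over(N-1)!}\,G^{(N)}(ds),
$$
the integral being over $(t,z)$ or $(z,t]$. If $q(z)=0$ for some $z\in I$, then $G(z)=0$, and
the formula forces $G=0$ between $t$ and $z$. Then $f=R_tf$ there, which is impossible because
$z$ is a pole of $R_tf$. Thus $1-\alpha_j(t)(z-t)>0$ for all $z\in I$. In particular,
\begin{equation}\label{F-2.1}
|\alpha_j(t)|\le1/\dist(t,\partial I).
\end{equation}
Also $1+t\alpha_j>0$, and $\lambda_j:=\alpha_j/(1+t\alpha_j)$ lies in $\Lambda$ because
$1-\alpha_j(z-t)=(1+t\alpha_j)(1-\lambda_jz)$. Comparing $k$th derivatives, we find that
$R_tf\in\cR_m$ with these $\lambda_j$ and with $w_j=\omega_j(1-t\lambda_j)^{k+1}$.

So under any of (a)--(c) we have $\alpha_j(t)=\lambda_j(t)/(1-t\lambda_j(t))$, and
\eqref{F-1.7} becomes
\begin{equation}\label{F-2.2}
\kappa_j\,d\sigma_f=d\alpha_j-\alpha_j^2\,dt
={d\lambda_j\over(1-t\lambda_j(t))(1-t\lambda_j(t-))}.
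\end{equation}
All assertions now follow from Lemma \ref{L-1.4}.
\end{proof}

Evaluating $R_tf$ at $t$, we obtain the classical formula with moving atoms:
$$
f(t)=\pi_t(t)+\sum_{j=1}^{n-1}{w_j(t)\,t^k\over1-\lambda_j(t)\,t},\qquad\deg\pi_t<k.
$$
The next theorem identifies the free data in it. For a regular $f\in\cP$ put
$$
\lambda_f(t):=\begin{cases}\lambda_1(t)&\text{if $t<0$},\\
\lambda_m(t)&\text{if $t\ge0$}.\end{cases}
$$

\begin{thm}\label{T-2.2}
The map $f\mapsto(R_0f,\lambda_f)$ is a bijection from the set of regular members of $\cP$
onto the set of pairs $(R,\lambda)$, where $R\in\cR_m$ and $\lambda:I\to\Lambda$ is a
right-continuous non-decreasing function with
$$
\lambda(0-)\le\lambda_1(R),\qquad\lambda(0)=\lambda_m(R).
$$
The remaining members of $\cP$ are those of $\cR_0\cup\dots\cup\cR_{m-1}$.
\end{thm}

\begin{proof}
The last statement is Lemma \ref{L-1.3}, and the map takes values in the stated set by
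Theorem \ref{T-2.1}. We first prove a one-sided assertion.

\smallskip\noindent
{\it Claim.}\enspace Let $R\in\cR_m$, and let $\lambda:[0,b)\to\Lambda$ be right-continuous
and non-decreasing with $\lambda(0)\ge\lambda_m(R)$. Then exactly one regular $f\in\cP$
satisfies $f=R$ on $(a,0]$ and $\lambda_m(t)=\lambda(t)$ on $[0,b)$.
\smallskip

Write $y=(x,y_{N-1})$ with $x\in\bR^{N-1}$. By Lemma \ref{L-1.2}\,(1), the map
$y\mapsto(x,\alpha_m(y))$ is a diffeomorphism of $Y$ onto an open set $D$. Denote its inverse
by $(x,\alpha)\mapsto(x,\Psi(x,\alpha))$. From \eqref{F-1.4} we have
$\alpha_m\ge y_{N-1}/y_{N-2}$, which tends to $\infty$ with $y_{N-1}$. Hence
\begin{equation}\label{F-2.3}
(x,\alpha)\in D,\quad\alpha'\ge\alpha\quad\Longrightarrow\quad(x,\alpha')\in D.
\end{equation}
Put $\alpha(t):=\lambda(t)/(1-t\lambda(t))$ and consider the equation
\begin{equation}\label{F-2.4}
f_{N-1}(t)=\Psi\bigl(x(t),\alpha(t)\bigr),\qquad x(t)=(f_0(t),\dots,f_{N-2}(t)),\quad t\ge0,
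\end{equation}
with $x(0)$ taken from $R$. We require of a solution that $(x(t),\alpha(t))$ stay in a compact
subset of $D$ on each compact time interval. Any $f$ as in the claim is such a solution. The
equation is locally Lipschitz in $x$ and measurable in $t$, so solutions are unique. By
right-continuity of $\alpha$, a solution can be started to the right from any $t_0$ with
$(x(t_0),\alpha(t_0))\in D$. This applies at $t_0=0$ by \eqref{F-2.3}.

Let $[0,T)$ be the maximal interval of existence, and set $f:=R$ on $(a,0]$. Then $f_{N-1}$ is
locally of bounded variation, so $f$ is regular on $(a,T)$. On this interval
$\alpha_m=\lambda/(1-t\lambda)$, where $\lambda$ is extended by $\lambda_m(R)$ to $t<0$. The
identity \eqref{F-2.2} for $j=m$ shows that $\sigma_f\ge0$, that is, $f\in\cP((a,T))$.

Suppose that $T<b$. Theorem \ref{T-2.1} on $(a,T)$ gives
$\lambda_1(R)\le\lambda_j(t)\le\lambda(T)$ for all $j$. Hence $|\alpha_j(t)|\le A$ on $[0,T)$
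for some $A$, and $|f_{k+i}|\le A^if_k$ for $i<2m$ by \eqref{F-1.4}. Since
$f_k'=(k+1)f_{k+1}$, Gronwall's inequality shows that $y_f$ is bounded on $[0,T)$. As
$f_{N-1}$ is non-decreasing, $y_f(T-)$ exists. The matrix $H$ does not involve $f_{N-1}$, so
Lemma \ref{L-1.2}\,(3) yields
$$
|(\log\det H)'|\le(N-1)mA\quad\mbox{a.e.\ on }[0,T).
$$
Therefore $y_f(T-)\in Y$, that is, $(x(T-),\alpha(T-))\in D$. By \eqref{F-2.3} the solution
continues past $T$, a contradiction. So $T=b$, and the claim is proved.

The reflection $f(t)\mapsto(-1)^kf(-t)$ maps $\cP(I)$ onto $\cP(-I)$ and changes the signs of
the nodes of each $R\in\cR_m$. So the claim has a mirror image: given $(R,\lambda)$ as in the
theorem, exactly one regular $f^-\in\cP$ equals $R$ on $[0,b)$ and has
$\lambda_1(t)=\lambda(t)$ on $(a,0)$. Let $f^+$ be given by the claim itself. Since
$\lambda(0)=\lambda_m(R)$, we have $R_0f^+=R$. Gluing $f^-$ and $f^+$ at $0$ produces an $f$
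with data $(R,\lambda)$. Conversely, gluing either half of any such $f$ to $R$ produces $f^-$
or $f^+$, so $f$ is unique.
\end{proof}

\begin{remark}\label{R-2.3}\rm
The nodes $\alpha_j$ are the roots of $\det[y_{k+i+j+1}-\alpha y_{k+i+j}]_{i,j=0}^{m-1}$.
So \eqref{F-2.4} is the equation
$$
\det\bigl[(1-t\lambda(t))f_{k+i+j+1}(t)-\lambda(t)f_{k+i+j}(t)\bigr]_{i,j=0}^{n-2}=0
$$
solved for its highest derivative. For $n=2$ it integrates to
$$
f^{(k)}(t)=f^{(k)}(0)\exp\int_0^t{(k+1)\lambda(s)\over1-s\lambda(s)}\,ds,
$$
which is another form of the known description $f^{(k)}=c^{-(k+1)}$ with $c$ positive and
concave.
\end{remark}

Theorem \ref{T-2.2} also tells exactly how far a function can be continued within its class.

\begin{cor}\label{C-2.4}
Let $I\subset I'=(a',b')\ne\bR$. A regular $f\in\cP(I)$ extends to a member of $\cP(I')$ if
and only if $\lambda_f(I)\subset[1/a',1/b']$.
\end{cor}

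\begin{proof}
An extension is regular by Lemma \ref{L-1.3}, so necessity follows from Theorem \ref{T-2.1}
on $I'$. Conversely, the nodes of $R_0f$ lie between $\lambda_f(0-)$ and $\lambda_f(0)$. So we
may extend $\lambda_f$ to $I'$ by its limits at $a$ and $b$ and apply Theorem \ref{T-2.2} on
$I'$. The resulting function restricts to $f$ by uniqueness.
\end{proof}

\section{Extreme functions}

The cone $\cP$ contains the linear space $\cR_0$ of polynomials of degree less than $k$, and
we consider extreme rays modulo that space. Thus $f\in\cP\setminus\cR_0$ is {\it extreme} if
$g\in\cP$ and $f-g\in\cP$ imply $g\in\theta f+\cR_0$ for some constant $\theta$.

We call $f\in\cP$ {\it thin} if there is no open interval $J\subset I$ and no $\eps>0$ such
that $M_f\ge\eps\one$ a.e.\ on $J$, where $\one$ is the identity matrix. Members of $\cR$ are
thin. For a regular $f\in\cP$, Lemma \ref{L-1.2}\,(2) and Theorem \ref{T-2.1} show that
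thinness is equivalent to each of the following:
\begin{itemize}
\item[(i)] there is no open interval on which $\sigma_f\ge\eps\,dt$ for some $\eps>0$;
\item[(ii)] there is no open interval on which $\lambda_f(t)-\eps t$ is non-decreasing for some
$\eps>0$.
\end{itemize}
By \eqref{F-1.6}, a regular $f\in\cP$ belongs to $\cR$ if and only if $\sigma_f=0$.

\begin{thm}\label{T-3.1}
A function $f\in\cP\setminus\cR_0$ is extreme if and only if either $f\in\cR_1$, or $f$ is thin
and $f\notin\cR$.
\end{thm}

\begin{proof}
{\it Necessity.}\enspace A member of $\cR_r$ with $r\ge2$ is clearly not extreme. If
$M_f\ge\eps\one$ a.e.\ on $J$, then $f\pm\ffi\in\cP$ for every sufficiently small smooth
$\ffi\ne0$ with compact support in $J$. A relation $f+\ffi\in\theta f+\cR_0$ would give
$\theta=1$, since $f^{(k)}>0$ on $J$, and then $\ffi=0$. So $f$ is not extreme.

{\it Sufficiency.}\enspace Let $g,f-g\in\cP$, so that $0\le M_g\le M_f$ a.e. If $f\in\cR_1$,
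then $M_f(t)$ has rank one and $M_g(t)$ is a multiple of it. Hence $(g^{(k)}/f^{(k)})'=0$
a.e., as required.

Now let $f$ be thin and not in $\cR$. Then $f$ is regular and $\sigma_f\ne0$. Replacing $g$ by
$(f+g)/2$, we may assume that $g$ is regular too. We mark the quantities belonging to $f$ and
$g$ by superscripts.

We first show that $f$ and $g$ have the same nodes. Let $s$ be the density of the absolutely
continuous part of $\sigma_f$, and write $c^f-c^g=(d',0)$. By Lemma \ref{L-1.2}\,(2),
$$
\<d',H^gd'\>\le\<c^f,M_gc^f\>\le\<c^f,M_fc^f\>=s\quad\mbox{a.e.}
$$
The left-hand side is right-continuous in $t$. If it were positive at one point, $s$ would be
bounded below by a positive number on an interval, contrary to (i). Therefore $c^g(t)=c^f(t)$
and $\alpha_j^g(t)=\alpha_j^f(t)$ for all $t$.

Next we find a point $t_0$ at which the ratios $\theta_j:=\omega_j^g/\omega_j^f$ are all equal.
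By \eqref{F-1.7}, $\kappa_j^g\,d\sigma_g=\kappa_j^f\,d\sigma_f$, so the two measures have the
same atoms. If there are none, Lemma \ref{L-1.4} gives $d\sigma_g=\theta_j\,d\sigma_f$ for
every $j$. Then $\theta_1=\dots=\theta_m$ almost everywhere with respect to $\sigma_f\ne0$. If
there is an atom $t_0$, apply \eqref{F-1.4} for $y_f(t_0)$ and $y_f(t_0-)$ to the monic
polynomial
$$
P_j(x):=\prod_l(x-\alpha_l(t_0-))\prod_{l\ne j}(x-\alpha_l(t_0))
$$
of degree $2m-1$. Subtracting, we get
$\omega_j^f(t_0)P_j(\alpha_j(t_0))=N\sigma_f(\{t_0\})$. The same identity holds for $g$, with
the same $P_j$. So $\theta_j(t_0)=\sigma_g(\{t_0\})/\sigma_f(\{t_0\})$ for all $j$.

Let $\theta$ be the common value at $t_0$ and put $h:=g-\theta f$. By \eqref{F-1.4},
$$
\sum_{i=0}^mc_i^f(t)\,h_{k+i}(t)=0\quad(t\in I),\qquad h_k(t_0)=\dots=h_{k+m-1}(t_0)=0.
$$
This is a linear differential equation of order $m$ for $h^{(k)}$, with locally bounded
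coefficients, constant leading coefficient, and zero initial values. Hence $h^{(k)}=0$.
\end{proof}

The extreme functions are so plentiful that no integral is needed to represent the others.

\begin{thm}\label{T-3.2}
Every $f\in\cP\setminus\cR$ is a sum of two extreme functions.
\end{thm}

\begin{proof}
If $f$ is thin, take $f/2+f/2$. Otherwise consider
$$
K:=\{g:\ g\in\cP,\ f-g\in\cP\}.
$$
This is a nonempty closed convex subset of $C^{N-2}(I)$, hence a Baire space. For a bounded
open interval $J$ with $\overline J\subset I$ and for $\eps>0$, let $K_{J,\eps}$ be the set of
$g\in K$ with $M_g\ge\eps\one$ a.e.\ on $J$. We show that $K\cap\cR$ and all $K_{J,\eps}$ are
closed and nowhere dense in $K$.

The set $K\cap\cR$ is closed. For $g\in K$ and $0<\delta<1$ the function
$(1-\delta)g+\delta f$ is not thin, so it is not in $\cR$. Thus $K\cap\cR$ has empty interior.

By \eqref{F-1.2}, $K_{J,\eps}$ is defined by the distributional inequalities
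$(q^2g)^{(N)}/N!\ge\eps\sum_iq_i^2$ on $J$, so it is closed. Let $g\in K_{J,\eps}$ and
$0<\delta<1/2$. Put $h:=(1-\delta)g\in K$ and $\eta:=\delta\eps$. Then
$$
M_h\ge\eta\one,\qquad M_{f-h}\ge\eta\one\qquad\mbox{a.e.\ on }J.
$$
It suffices to approximate $h$ by members of $K\setminus K_{J,\eps}$. Let $E$ be the last
diagonal matrix unit, and let $\mu(t)$ be the largest number with
$M_h(t)-\mu(t)E\ge(\eta/2)\one$. Then $0\le\mu\le h_N$, so $\mu$ is integrable on $J$. For an
interval $J'\subset J$ let $P$ be the polynomial of degree less than $N$ such that
$P1_J-\mu1_{J'}$ is orthogonal to all polynomials of degree less than $N$. Integrating $N$
times gives a function $\ffi$ supported in $\overline J$ with
$$
\ffi^{(N)}/N!=P1_J-\mu1_{J'}.
$$
As the length of $J'$ tends to $0$, so does $\int_{J'}\mu\,dt$. Hence $P$ and
$\ffi,\ffi',\dots,\ffi^{(N-1)}$ tend to $0$ uniformly on $J$. For short $J'$ we therefore have
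$\|M_\ffi+\mu1_{J'}E\|<\eta/2$ a.e.\ on $J$. It follows that $M_{h+\ffi}\ge0$ and
$M_{f-h-\ffi}\ge0$ a.e., while the least eigenvalue of $M_{h+\ffi}$ is less than $\eta<\eps$
a.e.\ on $J'$. The singular parts of the $N$th derivatives are unchanged. Thus
$h+\ffi\in K\setminus K_{J,\eps}$, as desired.

The map $g\mapsto f-g$ is a homeomorphism of $K$. By Baire's theorem there is a $g\in K$ such
that neither $g$ nor $f-g$ lies in $\cR$ or in any $K_{J,\eps}$ with rational $\eps$ and
rational endpoints. Both are extreme by Theorem \ref{T-3.1}.
\end{proof}

For instance, after translating the variable, $\sqrt t$ and $\log t$ on $(0,\infty)$ are sums
of two extreme $n$-monotone functions for each $n\ge2$. The functions omitted from the theorem
are, modulo $\cR_0$, sums of at most $n-1$ kernels $wt^k/(1-\lambda t)$.

\section{Examples: rational splines}

We call $g\in\cP$ a {\it rational spline} if $g\in\cR$, or if $g$ is regular and $\sigma_g$ has
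finite support. The points of that support are its {\it knots}. These functions have a purely
algebraic description.

\begin{prop}\label{P-4.1}
Let $a=t_0<t_1<\dots<t_l<t_{l+1}=b$. For $0\le i\le l$ let $R^i=P_i/Q_i\in\cR_m$, where
$Q_i(t)=\prod_j(1-\lambda_j(R^i)t)$, and let $g:=R^i$ on $I\cap[t_i,t_{i+1})$. Then $g\in\cP$ if
and only if
\begin{equation}\label{F-4.1}
P_iQ_{i-1}-P_{i-1}Q_i=\gamma_i(t-t_i)^{N-1}\quad\mbox{with $\gamma_i\ge0$},\qquad1\le i\le l.
\end{equation}
Every regular rational spline is of this form, and $g$ is extreme if some $\gamma_i$ is positive.
\end{prop}

\begin{proof}
The left-hand side of \eqref{F-4.1} has degree at most $N-1$. So $g$ is $C^{N-2}$ at $t_i$ if
and only if that polynomial equals $\gamma_i(t-t_i)^{N-1}$ for some real $\gamma_i$. In this case
$\sigma_g$ is carried by the $t_i$, with masses $\gamma_i/(NQ_i(t_i)Q_{i-1}(t_i))$, and Lemma
\ref{L-1.4} applies. Conversely, on an interval free of knots, \eqref{F-1.6} shows that a regular
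rational spline coincides with its approximant, which is in $\cR_m$. The last assertion follows
from Theorem \ref{T-3.1}.
\end{proof}

To obtain examples with one knot, take real symmetric tridiagonal $m\times m$ matrices $J_-$ and
$J_+$ with nonzero subdiagonal entries and spectra in $\Lambda$. Suppose that they differ only in
the last diagonal entry, which is larger for $J_+$. The $(1,1)$ entries of $J_-^i$ and $J_+^i$
agree for $i\le2m-2$, and that of $J_+^{2m-1}$ is the larger. Hence
$$
g(t):=t^k\bigl[(\one-tJ_\pm)^{-1}\bigr]_{11},\qquad\pm t\ge0,
$$
is an extreme member of $\cP$. In particular, on $(-1,1)$ the functions
$$
{t\over1-|t|}\qquad\mbox{and}\qquad{t\,(2-|t|)\over(1-|t|)(2+|t|)}
$$
are extreme $2$-monotone and extreme $3$-monotone, respectively. Multiplied by $t$, they become
extreme $2$-convex and extreme $3$-convex.

\section{Interpolation on finite sets}

Our last aim is to show that no finite amount of data distinguishes $\cP$ from the rational
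splines. Call an interval $[u,v]\subset I$ with $u<v$ {\it short} if
$$
v-u\le{\dist([u,v],\partial I)\over2N^2}.
$$
The next theorem is a nonlinear counterpart of the canonical representations in the theory of
moments. Its proof borrows the maximal mass device of that theory \cite{KS} and P\'olya's
factorization of differential operators \cite{Po}.

\begin{thm}\label{T-5.1}
Let $f\in\cP$ be regular and let $[u,v]$ be short. Then there is a regular $g\in\cP$ such that
$g=f$ outside $(u,v)$ and the support of $\sigma_g$ has fewer than $N/2$ points in $(u,v)$.
\end{thm}

\begin{proof}
Consider all $g\in\cP$ that equal $f$ outside $(u,v)$. They are regular by Lemma \ref{L-1.3}. The
positive measures $g^{(N)}|_{[u,v]}$ have a common total mass, and their weak* convergence implies
uniform convergence of the functions. Hence they form a weak* compact set. The mass at $v$ is
upper semicontinuous, so we can choose $g$ to maximize it. Equivalently, $g$ minimizes
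$g_{N-1}(v-)$. Put $y:=y_g$ and $\sigma:=\sigma_g$.

Let $B(t)$ be the Jacobian matrix of $Z$ at $y(t)$, and let $U$ solve $U'=BU$, $U(u)=\one$. By
Lemma \ref{L-1.2}\,(1) and \eqref{F-2.1}, the system $\eta'=B\eta$ on $[u,v]$ reads
\begin{equation}\label{F-5.1}
\eta_i'=(i+1)\eta_{i+1}\quad(0\le i<N),\qquad
\eta_N:=\sum_{r=1}^{2m}b_r(t)\eta_{N-r},\qquad|b_r|\le\binom{2m}rA^r,
\end{equation}
where $A:=1/\dist([u,v],\partial I)$.

\smallskip\noindent
{\it Claim.}\enspace If $\psi\ne0$ solves $\psi'=-B^T\psi$, then $\psi_{N-1}$ has at most $N-1$
zeros in $[u,v]$, where a zero is counted twice if $\psi_{N-2}$ also vanishes there.
\smallskip

Suppose that the leading principal minor of order $j$ of $U(t)$ vanishes for some $t\in[u,v]$.
Then \eqref{F-5.1} has a nonzero solution with $\eta_i(u)=0$ for $j\le i<N$ and $\eta_i(t)=0$ for
$i<j$. Each $\eta_i$ with $i<N$ has a zero, so $\|\eta_i\|\le N(v-u)\|\eta_{i+1}\|$ in the norm of
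$L^\infty[u,v]$. Consequently
$$
\|\eta_N\|\le\bigl((1+NA(v-u))^{2m}-1\bigr)\|\eta_N\|\le\bigl(\exp(1/2)-1\bigr)\|\eta_N\|.
$$
This gives $\eta=0$, a contradiction.

We can therefore write $U=LV$ with Lipschitz factors, where $L$ is lower triangular with positive
diagonal and $V$ is upper triangular with unit diagonal. The matrix
$$
V'V^{-1}=L^{-1}BL-L^{-1}L'
$$
is strictly upper triangular, and like $B$ it vanishes above the first superdiagonal. Its only
nonzero entries are thus the continuous functions $\beta_j:=jL_{jj}/L_{j-1,j-1}>0$ in the positions
$(j-1,j)$. Since $U^T\psi$ is constant, $\chi:=L^T\psi$ satisfies
$$
\chi_0'=0,\qquad\chi_j'=-\beta_j\chi_{j-1}\quad(1\le j<N).
$$
Here $\chi_{N-1}$ is a positive multiple of $\psi_{N-1}$, and $\chi_{N-2}$ is a combination of
$\psi_{N-2}$ and $\psi_{N-1}$. If $\psi_{N-1}$ had $N$ zeros, counted as stated, Rolle's theorem
would give a zero of every $\chi_j$. Then $\chi_0,\chi_1,\dots$ would vanish identically in turn.
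This proves the claim.

Assume now that the support of $\sigma$ has at least $N/2$ points in $(u,v)$. We vary the positive
measure $\sigma|_{(u,v)}$ in a finite-dimensional family, and solve \eqref{F-1.6} from the fixed
initial value $y(u)$. We show that the family can be chosen so that the derivative of $y(v-)$ with
respect to its parameters is onto $\bR^N$.

If the support is infinite, choose $N$ of its points $t_1,\dots,t_N$ in $(u,v)$. As
$\psi_{N-1}(t)=\<\psi(u),U(t)^{-1}e\>$, the claim says that the vectors $U(t_i)^{-1}e$ are linearly
independent. For small disjoint open intervals $J_i\ni t_i$ use the measures
$(1+\sum_i\theta_i1_{J_i})\sigma$. Subtracting the integrated input from $y$ turns \eqref{F-1.6} into
an ordinary differential equation that is smooth in the state and in $\theta$. The derivatives of
$y(v-)$ at $\theta=0$ are
$$
NU(v)\int_{J_i}U(t)^{-1}e\,d\sigma(t),\qquad1\le i\le N,
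$$
and these are independent when the $J_i$ are small.

If the support is finite, vary the masses and the positions $t_i$ of the atoms. Then $y(v-)$ is
obtained by composing flows of $Z$ and translations, so it depends smoothly on them. Its derivatives
are nonzero multiples of $U(v)U(t_i)^{-1}$ applied to $e$ and to $Z(y(t_i))-Z(y(t_i-))$. These two
vectors span the plane of the last two coordinates. A nonzero functional annihilating all the
derivatives would thus give a solution $\psi\ne0$ with $\psi_{N-1}(t_i)=\psi_{N-2}(t_i)=0$ for all
$i$, contrary to the claim.

In either case, for small $\eps>0$ some positive measure of the family gives a solution in $Y$ that
ends at $y(v-)-\eps e$. Glue the corresponding function to $g$ at $u$ and at $v$. The result is a
member of $\cP$ that equals $f$ outside $(u,v)$ and has a smaller value of $g_{N-1}(v-)$. This
contradicts the choice of $g$.
\end{proof}

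\begin{cor}\label{C-5.2}
Let $x_1<\dots<x_l$ be points of $I$, and put $\rho:=\int_{x_1}^{x_l}dt/\dist(t,\partial I)$. For every
$f\in\cP$ there is a rational spline $g\in\cP$ with at most
$$
\lceil N/2\rceil\,(l+3N^2\rho)
$$
knots such that $g^{(j)}(x_i)=f^{(j)}(x_i)$ for all $i$ and all $j\le N-2$. In particular,
$\{(f(x_1),\dots,f(x_l)):f\in\cP\}$ is a semialgebraic set.
\end{cor}

\begin{proof}
We may assume that $f$ is regular. The integral of $1/\dist(t,\partial I)$ over $[u,v]$ is at least
$\log(1+(v-u)/\dist([u,v],\partial I))$, so $[u,v]$ is short if that integral is at most $1/(3N^2)$.
Hence all gaps become short after adding at most $3N^2\rho$ points. Apply Theorem \ref{T-5.1} in each
gap, and continue the resulting function to the left of $x_1$ and to the right of $x_l$ by its
approximants at these points. Every knot is then one of the chosen points or one of at most
$\lceil N/2\rceil-1$ points in a gap. The last assertion follows from Proposition \ref{P-4.1} and the
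Tarski--Seidenberg theorem.
\end{proof}

\begin{cor}\label{C-5.3}
The rational splines with at least one knot, all of which are extreme, are dense in $\cP$ for the
topology of $C^{N-2}(I)$.
\end{cor}

\begin{proof}
Adding a small multiple of a member of $\cR_n$ makes $M_f$ positive definite, so it is enough to
approximate $f\in\cP\setminus\cR$. Apply Corollary \ref{C-5.2} to an increasing sequence of finite sets
with dense union. The convex functions $g^{(N-2)}$ then converge to $f^{(N-2)}$ on a dense set, hence
locally uniformly, and the lower derivatives converge as well. Since $\cR$ is closed, $g\notin\cR$
eventually.
\end{proof}

\begin{remark}\label{R-5.4}\rm
For ordinary convex functions, density of the extreme elements appears in two variables
(Johansen \cite{Jo}). Corollary \ref{C-5.3} shows that for matrix convexity of any fixed order
$n\ge2$ it appears already in one variable.
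\end{remark}

\begin{remark}\label{R-5.5}\rm
The bound in Corollary \ref{C-5.2} is not claimed to be optimal. We do not know whether Theorem
\ref{T-5.1} holds without the assumption that $[u,v]$ is short, which would remove the term involving
$\rho$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ak}
N. I. Akhiezer, {\it The Classical Moment Problem and Some Related Questions in Analysis},
Oliver \& Boyd, Edinburgh, 1965.

\bibitem{AFP}
L. Ambrosio, N. Fusco and D. Pallara, {\it Functions of Bounded Variation and Free Discontinuity
Problems}, Oxford Univ. Press, 2000.

\bibitem{BeS}
J. Bendat and S. Sherman, Monotone and convex operator functions,
{\it Trans. Amer. Math. Soc.} {\bf 79} (1955), 58--71.

\bibitem{BS}
R. Bhatia and T. Sano, Loewner matrices and operator convexity,
{\it Math. Ann.} {\bf 344} (2009), 703--716.

\bibitem{Dob}
O. Dobsch, Matrixfunktionen beschr\"ankter Schwankung, {\it Math. Z.} {\bf 43} (1938), 353--388.

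\bibitem{Do}
W. F. Donoghue, Jr., {\it Monotone Matrix Functions and Analytic Continuation}, Springer, Berlin, 1974.

\bibitem{FH}
U. Franz and F. Hiai, Conic structure of the non-negative operator convex functions on $(0,\infty)$,
{\it Ann. Funct. Anal.} {\bf 5} (2014), 158--175.

\bibitem{HP}
F. Hansen and G. K. Pedersen, Jensen's inequality for operators and L\"owner's theorem,
{\it Math. Ann.} {\bf 258} (1982), 229--241.

\bibitem{HT}
F. Hansen and J. Tomiyama, Differential analysis of matrix convex functions,
{\it Linear Algebra Appl.} {\bf 420} (2007), 102--116.

\bibitem{He1}
O. Hein\"avaara, Local characterizations for the matrix monotonicity and convexity of fixed order,
{\it Proc. Amer. Math. Soc.} {\bf 146} (2018), 3791--3799.

\bibitem{He2}
O. Hein\"avaara, Characterizing matrix monotonicity of fixed order on general sets, preprint, 2019.

\bibitem{HS}
F. Hiai and T. Sano, Loewner matrices of matrix convex and monotone functions,
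{\it J. Math. Soc. Japan} {\bf 64} (2012), 343--364.

\bibitem{Jo}
S. Johansen, The extremal convex functions, {\it Math. Scand.} {\bf 34} (1974), 61--68.

\bibitem{KS}
S. Karlin and W. J. Studden, {\it Tchebycheff Systems: With Applications in Analysis and Statistics},
Interscience, New York, 1966.

\bibitem{KoS}
O. Kozlovski and D. Sands, Higher order Schwarzian derivatives in interval dynamics,
{\it Fund. Math.} {\bf 206} (2009), 217--239.

\bibitem{Kr}
F. Kraus, \"Uber konvexe Matrixfunktionen, {\it Math. Z.} {\bf 41} (1936), 18--42.

\bibitem{Lo}
K. L\"owner, \"Uber monotone Matrixfunktionen, {\it Math. Z.} {\bf 38} (1934), 177--216.

\bibitem{Na}
S. Nayak, Monotone matrix functions of successive orders,
{\it Proc. Amer. Math. Soc.} {\bf 132} (2004), 33--35.

\bibitem{Po}
G. P\'olya, On the mean-value theorem corresponding to a given linear homogeneous differential
equation, {\it Trans. Amer. Math. Soc.} {\bf 24} (1922), 312--324.

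\bibitem{Si}
B. Simon, {\it Loewner's Theorem on Monotone Matrix Functions}, Springer, Cham, 2019.

\end{thebibliography}

\end{document}
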